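\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\setlist{topsep=2pt,itemsep=1pt}

\newcommand{\vb}{\boldsymbol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\MECH}{MECH}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\util}{util}
\DeclareMathOperator{\poly}{poly}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Dominant Strategy Mechanism Design with Private Channels}
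\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The known communication lower bounds for \emph{dominant-strategy incentive-compatible} (DSIC) combinatorial auctions assume that every message is public. Dobzinski, Ron and Vondr\'ak~\cite{DRV22} left open the power of private channels between the bidders and the auctioneer, and the power of dominant strategies in expectation. We show that DSIC with private channels lies strictly between DSIC on a blackboard and ex-post incentive compatibility, with exponential communication gaps on both sides.

First, a $(15/16+\varepsilon)$-approximation for two weighted matroid rank bidders requires $2^{\Omega(m)}$ communication over $m$ items, even if the channels are private and truthful play need only be dominant in expectation. On this domain VCG is an optimal ex-post mechanism with polynomial communication. The previous bound was $0.9999$, and applied only to universally DSIC mechanisms on a blackboard~\cite{Qiu26}.

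Second, with any number $k$ of copies of each item, a deterministic, individually rational, no-negative-transfers, DSIC blackboard mechanism with $2^\gamma$ communication has ratio $\Omega(m/\gamma)$ for general valuations, for all $\gamma\in[\log(km),m]$. With $\log m$ copies and polynomial communication, the ratio is therefore $\Omega(m/\log m)$ on a blackboard, while private channels allow $O(\log m)$.
\end{abstract}

\section{Introduction}

A combinatorial auction divides a set $M=[m]$ of items among $n$ bidders. Bidder $i$ privately knows a monotone valuation $v_i:2^M\to\mathbb{R}_+$, and the auctioneer wants bundles $S_1,\dots,S_n$ with large welfare $\sum_i v_i(S_i)$. Valuations are exponentially long, so an efficient mechanism sees only a small part of each. Typically, it uses one bidder's answers to decide what to ask another.

This adaptivity interacts badly with incentives. For gross substitutes (GS) valuations, the optimal allocation and the VCG payments can be found with polynomial communication~\cite{NS06}, and honest answers form an ex-post equilibrium. Yet every protocol that makes honesty a \emph{dominant} strategy needs exponential communication~\cite{DRV22}. Qiu~\cite{Qiu26} recently extended this to approximation. Deterministic DSIC mechanisms lose a polynomial factor on GS valuations, and universally DSIC mechanisms cannot attain $0.9999$ of the optimum even with two bidders.

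These results assume that messages are written on a public blackboard, and the proofs depend on it: a rival reads a bidder's message and then rewards or punishes her for it. An auctioneer who queries bidders one at a time need not publish their answers. It is natural to ask whether the impossibilities survive.

\subsection{Notions of Dominance}

The introduction of~\cite{DRV22} proposes two relaxations for future study.
\begin{enumerate}
\item \emph{Private channels.} A bidder sees only her own conversation with the auctioneer. This model contains every mechanism that uses value or demand queries.
\item \emph{Dominance in expectation.} The auctioneer is randomized, and honesty need only maximize expected utility against each behavior of the other bidders.
\end{enumerate}
Together these give the auctioneer considerable freedom. He can hide answers, add noise to queries, ask decoy queries, and make random spot checks with large fines. No lower bound that separates either relaxation from ex-post incentive compatibility was known for combinatorial auctions.

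It was also unknown whether private channels improve the attainable welfare at all. The one candidate in~\cite{DRV22} is the auction with $k$ copies of each item. There, the mechanism of Bartal, Gonen and Nisan~\cite{BGN03} can be implemented in dominant strategies with private channels but not on a blackboard. This leaves open whether some other blackboard mechanism does as well.

\subsection{Results}

Our first result shows that the two relaxations together do not recover VCG.

\begin{theorem}\label{thm:private}
Let $\varepsilon\in(0,1/16]$ be a constant. Every private-channel mechanism that is DSIC in expectation and attains a $(15/16+\varepsilon)$-approximation for two weighted matroid rank valuations uses $2^{\Omega(m)}$ communication.
\end{theorem}

Weighted matroid rank valuations are GS, so an ex-post mechanism attains the optimum on this domain. Theorem~\ref{thm:private} places no condition on the payments. It is new even for universally DSIC blackboard mechanisms, where it improves the constant $0.9999$ of~\cite{Qiu26} to that paper's bound for simultaneous algorithms.

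Our second result shows that extra copies are of no use on a blackboard.

\begin{theorem}\label{thm:copies}
Let $k\ge1$ and $\gamma\in[\log(km),m]$. Consider auctions with $k$ copies of each of $m$ items, $\poly(k,m)$ bidders, and general monotone valuations whose values are floating-point numbers of $\poly(k,m)$ bits. Every deterministic, individually rational (IR), no-negative-transfers (NNT), DSIC blackboard mechanism with at most $2^\gamma$ communication has approximation ratio $\Omega(m/\gamma)$.
\end{theorem}

Selling $k$ copies of the grand bundle gives an $m$-approximation. For $k\le\poly(m)$ and polynomial communication, Theorem~\ref{thm:copies} is thus tight up to a factor $O(\log m)$. The case $k=1$ is due to~\cite{Qiu26}, and we know of no earlier DSIC lower bound for $k\ge2$. Private channels change the answer completely.

\begin{proposition}[after \cite{BGN03,DRV22}]\label{prop:upper}
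In the setting of Theorem~\ref{thm:copies} with $k\ge2$, a deterministic, IR, NNT, DSIC private-channel mechanism attains an $O(k\,m^{1/(k-1)})$-approximation with polynomial communication.
\end{proposition}

This is essentially the mechanism of~\cite{BGN03}, and we do not claim it as new. Appendix~\ref{app:upper} gives a version with a full proof in our model. With polynomial communication, three copies already separate the models, with ratio $O(\sqrt m)$ against $\Omega(m/\log m)$. With $\lceil\log m\rceil$ copies, the gap is $O(\log m)$ against $\Omega(m/\log m)$.

\subsection{Technical Highlights}

\paragraph{The Existing Framework.}
We build on the proof of~\cite{Qiu26}, which refines~\cite{DRV22}. Each bidder has a \emph{special outcome}, and her first message must change at some threshold of her value for it. Rivals can condition on that message, so the threshold type must be guaranteed her utility whatever they do later. The second ingredient is \emph{amplification}. A short message cannot exclude a counterfactual type with a higher value on a hidden coordinate, and the incentive constraints of that type make the guarantee large. As a result the mechanism is no better than a simultaneous algorithm.

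\paragraph{Private Channels.}
A special outcome is useless here, since the auctioneer can learn its value and tell no one. We replace it with information that he is forced to pass on. Take a direct sum of many copies of a two-bidder INDEX instance, in which Bob holds the indices and Alice holds the bit strings. To learn a relevant bit, the auctioneer must reveal something about its index to Alice.

Bob can change a small random set of his indices at little cost. We show that Alice detects such a change while almost all her relevant bits are still undisclosed. She can then choose those bits so as to steer Bob's bundle. Next we amplify: Bob's weights are shifted slightly, in the directions in which Alice steers. Weak monotonicity between the original and the amplified type implies that Bob's bundle is almost uncorrelated with Alice's bits.

Alice must react \emph{before} she answers, since one answer could disclose every bit. Her test therefore uses the expected information content of her next answer. This works however the auctioneer randomizes.

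\paragraph{Many Copies.}
With $k\ge2$, the special outcome no longer forces everyone to speak at once, because the auctioneer can set a copy aside for whoever speaks first. We turn this escape into a potential argument. Whenever too few bidders commit, the speaker must be promised a nonempty bundle. We hold the mechanism to that promise and restart at a much higher scale of values. Only $km$ promises can be kept, so eventually many bidders commit in the same round, and amplification applies.

\subsection{Related Work}

\paragraph{The Communication Cost of Dominant Strategies.}
The communication overhead of incentives was introduced in~\cite{FS09}. Contingent strategies were used in~\cite{RSTWZ21} to separate ex-post from dominant-strategy implementation on an artificial domain, and in~\cite{DRV22,Qiu26} for auctions. For two bidders and domains containing all XOS valuations, the two notions are polynomially equivalent~\cite{Dob16}. Our matroids are taken from~\cite{Qiu26}, and the instance of Section~\ref{sec:amplification} adapts the simultaneous instances of~\cite{DNO14,DRV22,Qiu26}. Stopping a protocol when the accumulated information reaches a threshold is an idea from protocol compression~\cite{BBCR13}.

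\paragraph{Randomized Mechanisms.}
Universally truthful posted-price mechanisms attain an $O(\log\log m)$-approximation for XOS valuations~\cite{RS26}, improving on~\cite{AKS21}. As noted in~\cite{DRV22}, the truthful-in-expectation mechanisms based on relaxations~\cite{LS05,DRY11} do not have dominant strategies, while the multi-unit scheme of~\cite{DD09} does.

\section{Preliminaries}

Valuations are monotone and satisfy $v(\emptyset)=0$. With $k$ copies, an allocation is a tuple of subsets of $M$ in which each item appears at most $k$ times. The default is $k=1$. A mechanism attains an $\alpha$-approximation if, on every profile, its expected welfare under truthful play is at least $\OPT/\alpha$. For constants we quote the fraction $1/\alpha$. Logarithms are binary, and we ignore rounding in Section~\ref{sec:private}.

\subsection{Communication Models}

\begin{definition}[Private-Channel Protocol]
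A \emph{private-channel protocol} is a finite procedure run by an auctioneer with private coins. In each step he sends one bidder a query, which specifies the length of the answer, and receives the answer. At the end he outputs an allocation and payments. A bidder's \emph{view} is the sequence of her own queries and answers. A \emph{strategy} assigns an answer to each view that ends in a query. The \emph{communication} is the maximum total length of the answers.
\end{definition}

\begin{definition}[Blackboard Protocol]
A \emph{blackboard protocol} is a finite rooted tree. At each internal node the bidders simultaneously write messages of specified lengths, at least one bit in total. Each tuple of messages leads to its own child, and each leaf carries an allocation and payments. A \emph{strategy} assigns a message to each internal node. The \emph{communication} is the maximum number of bits on a path.
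\end{definition}

A blackboard protocol, or a distribution over them, is a special private-channel protocol: the auctioneer forwards all the messages of a round after he has collected them.

\subsection{Truthful Mechanisms}

A \emph{mechanism} is a protocol together with a prescribed strategy for each bidder and valuation. Utility is value minus payment.

\begin{definition}[DSIC]
A mechanism is \emph{DSIC in expectation} if, against all strategies of the others, a bidder's prescribed strategy maximizes her expected utility over the auctioneer's coins. For deterministic mechanisms we say \emph{DSIC}. A \emph{universally DSIC} mechanism is a distribution over DSIC mechanisms. A mechanism is \emph{IR} if utilities are nonnegative when everyone follows a prescribed strategy, and \emph{NNT} if payments are nonnegative.
\end{definition}

Dominance extends to mixed strategies of the others by linearity. Adding two incentive constraints cancels the payments and gives the following standard fact.

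\begin{fact}[Weak Monotonicity]\label{fact:wmon}
Fix a mechanism that is DSIC in expectation, a bidder, and mixed strategies of the others. Let $T$ and $T'$ be the bidder's bundles under the strategies prescribed for $w$ and $w'$. Then $\E[w'(T)-w(T)]\le\E[w'(T')-w(T')]$.
\end{fact}

\subsection{Matroids}

A \emph{weighted matroid rank} valuation gives each set the maximum weight of an independent subset, for some matroid and nonnegative item weights. The class is closed under direct sums.

\begin{fact}[{\cite[Appendix A]{Qiu26}}]\label{fact:matroid}
Let $\zeta\in(0,1/16]$, let $q$ be sufficiently large, and put $\lambda=2^{\zeta^2q}$. There are partitions $(A_\ell,B_\ell,C_{\ell,0},C_{\ell,1})$ of $[q]$, for $\ell\in[\lambda]$, with $|A_\ell|=|B_\ell|=(3/8+\zeta)q$ and $|C_{\ell,0}|=|C_{\ell,1}|=(1/8-\zeta)q$, such that for each $x\in\{0,1\}^\lambda$ some matroid rank function $r_x$ on $[q]$ satisfies
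\[
r_x(A_\ell\cup C_{\ell,x_\ell})\le|A_\ell|\qquad\text{and}\qquad r_x(A_\ell\cup C_{\ell,1-x_\ell})=q/2\qquad\text{for all }\ell\in[\lambda].
\]
\end{fact}

The independent sets are those of size at most $q/2$ that meet each $A_\ell\cup C_{\ell,x_\ell}$ in at most $|A_\ell|$ items. The partitions are chosen so that $A_\ell\cup C_{\ell,b}$ and $A_{\ell'}\cup C_{\ell',b'}$ share at most $(1/4+2\zeta)q$ items when $\ell\ne\ell'$.

\subsection{Information Theory}

We write $\Ent$ for entropy and $\I$ for mutual information. We use the chain rule and three standard facts.

\begin{fact}[Superadditivity]\label{fact:super}
If $X_1,\dots,X_\lambda$ are independent given $W$, then $\sum_\ell\I(X_\ell;Y\mid W)\le\I(X_1,\dots,X_\lambda;Y\mid W)$.
\end{fact}

\begin{fact}[Pinsker's Inequality]\label{fact:pinsker}
The expected squared total variation distance between the law of $X$ given $(Y,W)$ and the law of $X$ given $W$ is at most $\I(X;Y\mid W)$.
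\end{fact}

\begin{fact}[Marton's Inequality~\cite{Mar86}]\label{fact:marton}
Every random $\vb Z\in\{\pm1\}^t$ can be coupled with a uniform $\vb s\in\{\pm1\}^t$ so that $\E\,|\{j:Z_j\ne s_j\}|\le\sqrt{t\,(t-\Ent(\vb Z))/2}$.
\end{fact}

\section{Hardness with Private Channels}\label{sec:private}

In this section we prove Theorem~\ref{thm:private}. Fix the constants
\[
\zeta=\frac{\varepsilon}{8},\qquad L=\Big\lceil\frac1\varepsilon\Big\rceil,\qquad \delta=\frac{\varepsilon}{L+1},\qquad \rho=\frac{\varepsilon\delta}{64},\qquad t=\Big\lceil\frac{1}{\rho\varepsilon^2}\Big\rceil .
\]
Let $\MECH$ be a private-channel mechanism for two bidders, Alice and Bob, that is DSIC in expectation and uses $\Gamma$ communication.

\subsection{The Hard Distribution}

Split $M$ into $t$ blocks of $q=m/t$ items, and identify each block with $[q]$. Write $S^j$ for the part of a set $S$ in block $j$. Take $\lambda$ and the partitions from Fact~\ref{fact:matroid}, and let $c=(1/8-\zeta)q$, so that $q/16\le c\le q/8$.

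Alice's type is $\vb x=(x^1,\dots,x^t)$ with $x^j\in\{0,1\}^\lambda$, and her valuation is $\sum_j r_{x^j}(S^j)$. Bob's type is a pair $\vb\ell\in[\lambda]^t$, $\vb\theta\in\{0,\dots,L+1\}^t$, and his valuation is
\[
w_{\vb\ell,\vb\theta}(T)=\sum_{j=1}^t\Big(|T^j\cap B_{\ell_j}|+\min\big\{c,\,|T^j\cap(C_{\ell_j,0}\cup C_{\ell_j,1})|\big\}+\delta\theta_j\,|T^j\cap C_{\ell_j,0}|\Big).
\]
Each summand lies in $[0,q]$. It is the weighted rank function of a free matroid on $B_{\ell_j}$ and a rank-$c$ uniform matroid on $C_{\ell_j,0}\cup C_{\ell_j,1}$, with weight $1+\delta\theta_j$ on $C_{\ell_j,0}$ and weight $1$ on the other items.

Draw $\vb x$, $\vb\ell$ and $\vb\theta\in\{1,\dots,L\}^t$ independently and uniformly, and put $w=w_{\vb\ell,\vb\theta}$. Define the \emph{relevant bits} and Bob's \emph{shares} by
\[
Z_j=(-1)^{x^j_{\ell_j}}\qquad\text{and}\qquad y_j(T)=|T^j\cap C_{\ell_j,0}|/c\in[0,1].
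\]
Let $T$ be Bob's bundle under truthful play, and let $\Phi=\frac1t\sum_j\E[Z_j\,y_j(T)]$.

\begin{lemma}\label{lem:welfare}
On every profile $\OPT\ge m$. The expected welfare of $\MECH$ is at most
\[
(15/16+\zeta/2)\,m+tc\,(\Phi+\varepsilon).
\]
\end{lemma}
\begin{proof}
Consider one block, drop the index $j$, and at first ignore Bob's last term. Giving $A_\ell\cup C_{\ell,1-x_\ell}$ to Alice and the rest to Bob yields $q/2+q/2$, so $\OPT\ge m$.

Now let Alice receive $S$ and Bob receive $T$. By Fact~\ref{fact:matroid}, her value is at most $|A_\ell|+|S\cap B_\ell|+|S\cap C_{\ell,1-x_\ell}|$. If $x_\ell=0$, bound the minimum in Bob's value by its second argument. The welfare is then at most $|A_\ell|+|B_\ell|+c+cy=q-c+cy$. If $x_\ell=1$, bound the minimum by $c$. The welfare is then at most $|A_\ell|+|B_\ell|+c(1-y)+c=q-cy$.

Both bounds equal $q-c/2+cZ(y-1/2)$. Bob's last term adds at most $\varepsilon c$. Sum over the blocks and use $\E[Z_j]=0$.
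\end{proof}

It remains to show that Bob's shares cannot follow Alice's bits.

\begin{proposition}\label{prop:correlation}
If $\Gamma\le\varepsilon^3\lambda/(2t)$, then $\Phi\le6\varepsilon$.
\end{proposition}

We assume this bound on $\Gamma$ until the proposition is proved.

\begin{definition}[Amplified Type]
Let $R\subseteq[t]$ contain each block independently with probability $\rho$. Obtain $\vb\ell'$ from $\vb\ell$ by drawing a fresh uniform index in every block of $R$. Let $\vb s\in\{\pm1\}^t$ be uniform and independent of everything else. The \emph{amplified type} is $w'=w_{\vb\ell',\vb\theta+\vb s}$. We write $y'_j$ for the shares defined by $\vb\ell'$. The bits $Z_j$ always refer to $\vb\ell$.
\end{definition}

\subsection{Measuring What Alice Has Revealed}

In the \emph{honest run} against $w$, or against $w'$, Bob follows the strategy prescribed for that valuation and Alice follows the strategy prescribed for $\vb x$. Let $\pi_0,\pi_1,\dots$ be Alice's views just before each of her answers, followed by her final view $\pi_{\mathrm{end}}$.

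For a view $\pi$, let $\calX(\pi)$ be the set of types whose prescribed answers agree with $\pi$. Once Bob's strategy and the coins are fixed, the auctioneer is a deterministic function of Alice's answers. Hence, in an honest run,
\begin{equation}\label{eq:rectangle}
\text{given Alice's view $\pi$, the coins and $\vb\ell,\vb\ell',\vb\theta,\vb s,R$, the type $\vb x$ is uniform on $\calX(\pi)$.}
\end{equation}

Fix $\vb\ell$. For $\vb x$ uniform on $\calX(\pi)$, define
\[
h_j(\pi)=\Ent(Z_j\mid Z_1,\dots,Z_{j-1})\qquad\text{and}\qquad\iota_j(\pi)=\I(Z_j;\text{next answer}\mid Z_1,\dots,Z_{j-1}),
\]
the latter when $\pi$ ends in a query. Both lie in $[0,1]$ and depend only on $\pi$ and $\vb\ell$. Initially $h_j=1$. A query leaves $\calX(\pi)$ unchanged, and an answer lowers $h_j$ by $\iota_j(\pi)$ in expectation. So in an honest run, every stopping time $\sigma$ of the view satisfies
\begin{equation}\label{eq:stopping}
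1-\E[h_j(\pi_\sigma)]=\E\Big[\sum_{i<\sigma}\iota_j(\pi_i)\Big].
\end{equation}

\begin{definition}[Alarm]
Block $j$ \emph{rings} at the first query $i$ with $\iota_j(\pi_0)+\dots+\iota_j(\pi_i)\ge\varepsilon^2$. Let $\tau_j$ be this time, or the final time if $j$ never rings. The \emph{alarm} sounds when the first block of $R$ rings. Let $\tau$ be this time, or the final time if there is no alarm.
\end{definition}

The sum includes the pending query, so Alice hears the alarm before she answers. The next two lemmas show that the alarm comes early against $w$ and is rare against $w'$.

\begin{lemma}\label{lem:early}
In the honest run against $w$, we have $\E\big[t-\sum_jh_j(\pi_\tau)\big]\le2\varepsilon^2t$.
\end{lemma}
\begin{proof}
By~\eqref{eq:stopping}, $\E[h_j(\pi_{\min\{\tau_j,\tau\}})]\ge1-\varepsilon^2$. Since $h_j\in[0,1]$, it follows that
\[
\E[h_j(\pi_\tau)]\ge1-\varepsilon^2-\Pr[\tau_j<\tau].
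\]
The run against $w$ and the times $\tau_j$ are independent of $R$. Fix the run and sort the blocks by $\tau_j$. Every block with $\tau_j<\tau$ precedes all members of $R$ in this order. The expected number of such blocks is therefore at most $1/\rho\le\varepsilon^2t$. Summing over $j$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:false}
In the honest run against $w'$, the alarm sounds with probability at most $\varepsilon/2$.
\end{lemma}
\begin{proof}
Fix $j$. Condition on $R$ with $j\in R$, on $\vb\ell',\vb\theta,\vb s$, and on all entries of $\vb\ell$ except $\ell_j$. Then $\ell_j$ is uniform and independent of $\vb x$ and of the run. The bits of $x^j$ are independent and uniform given $Z_{<j}=(Z_1,\dots,Z_{j-1})$. By~\eqref{eq:rectangle}, \eqref{eq:stopping} and Fact~\ref{fact:super},
\[
\E\Big[\sum_i\iota_j(\pi_i)\Big]=\frac1\lambda\sum_{\ell\in[\lambda]}\I(x^j_\ell;\pi_{\mathrm{end}}\mid Z_{<j})\le\frac{\I(x^j;\pi_{\mathrm{end}}\mid Z_{<j})}{\lambda}\le\frac{\I(\vb x;\pi_{\mathrm{end}})}{\lambda}\le\frac\Gamma\lambda .
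\]
The last step holds because the coins are independent of $\vb x$, and fixing them leaves at most $2^\Gamma$ final views. By Markov's inequality and a union bound over $j$, the alarm has probability at most $t\Gamma/(\varepsilon^2\lambda)\le\varepsilon/2$.
\end{proof}

\subsection{The Contingent Strategy}

For each $\vb\ell$ and each view $\pi$ with $\calX(\pi)\ne\emptyset$, let $\tilde{\vb x}$ be uniform on $\calX(\pi)$. Couple its relevant bits $\tilde{\vb Z}$ with a uniform $\vb s$ by Fact~\ref{fact:marton}, and let $\nu_{\pi,\vb s}$ be the conditional law of $\tilde{\vb x}$ given $\vb s$. By the chain rule, $\Ent(\tilde{\vb Z})=\sum_jh_j(\pi)$.

For each value of $(\vb\ell,R,\vb s)$, define a mixed strategy $\psi$ for Alice.
\begin{enumerate}
\item Draw a uniform $\vb x$, and answer as prescribed for $\vb x$ until time $\tau$.
\item At time $\tau$, draw $\tilde{\vb x}$ from $\nu_{\pi_\tau,\vb s}$. Answer as prescribed for $\tilde{\vb x}$ from then on.
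\end{enumerate}
If there is no alarm, $\tilde{\vb x}$ is drawn after the protocol ends and matters only for the analysis. The strategy uses nothing but Alice's view and the fixed parameters. Let $T$ and $T'$ be Bob's bundles when he plays as $w$ and as $w'$ against $\psi$.

\begin{lemma}\label{lem:steer}
$\E\big[\sum_js_j\,y_j(T)\big]\ge t\Phi-2\varepsilon t$.
\end{lemma}
\begin{proof}
Condition on $\vb\ell,\vb\theta,R$ and the coins. Against $w$, the play up to time $\tau$ is the honest run, and it is independent of $\vb s$. So given $\pi_\tau$, the pair $(\tilde{\vb x},\vb s)$ has the law of the coupling. In particular $\tilde{\vb x}$ is uniform on $\calX(\pi_\tau)$, as $\vb x$ is by~\eqref{eq:rectangle}. Thus $\tilde{\vb x}$ is a uniform type.

Since $\tilde{\vb x}\in\calX(\pi_\tau)$, the whole play coincides with truthful play by $\tilde{\vb x}$ and $w$. Removing the conditioning gives $\E[\sum_j\tilde Z_j\,y_j(T)]=t\Phi$. By Fact~\ref{fact:marton}, Jensen's inequality and Lemma~\ref{lem:early}, the vectors $\vb s$ and $\tilde{\vb Z}$ differ in at most $\sqrt{t\cdot2\varepsilon^2t/2}=\varepsilon t$ coordinates in expectation. Each such coordinate changes the sum by at most $2$.
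\end{proof}

\begin{lemma}\label{lem:blind}
$\E\big[\sum_js_j\,y'_j(T')\big]\le3\varepsilon t$.
\end{lemma}
\begin{proof}
Against $w'$, the play under $\psi$ equals the honest run unless the alarm sounds. By Lemma~\ref{lem:false}, passing to the honest run changes the expectation by at most $2t\cdot\varepsilon/2$.

In the honest run, the shares $y'_j$ are independent of $\vb s$ given $\vb\ell'$ and $\vb\theta+\vb s$. Given these two vectors, $s_j$ is unbiased unless $\theta_j+s_j\in\{0,1,L,L+1\}$. That event has probability $2/L\le2\varepsilon$. So the honest run contributes at most $2\varepsilon t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correlation}]
For any bundle $S$, a block $j\notin R$ contributes exactly $\delta c\,s_jy_j(S)=\delta c\,s_jy'_j(S)$ to $w'(S)-w(S)$. A block in $R$ contributes at most $q$ in absolute value. Hence $w'(S)-w(S)$ is within $2q|R|$ of both $\delta c\sum_js_jy_j(S)$ and $\delta c\sum_js_jy'_j(S)$.

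Apply Fact~\ref{fact:wmon} to Bob for each value of $(\vb\ell,\vb\ell',\vb\theta,\vb s,R)$, with Alice playing $\psi$. Averaging gives
\[
\E\Big[\sum_js_j\,y_j(T)\Big]\le\E\Big[\sum_js_j\,y'_j(T')\Big]+\frac{4q\rho t}{\delta c}.
\]
The last term is at most $64\rho t/\delta=\varepsilon t$. Lemmas~\ref{lem:steer} and~\ref{lem:blind} now give $t\Phi-2\varepsilon t\le4\varepsilon t$.
\end{proof}

\subsection{Wrapping Up}

Suppose that $\Gamma\le\varepsilon^3\lambda/(2t)$. By Lemma~\ref{lem:welfare}, Proposition~\ref{prop:correlation} and $tc\le m/8$, the expected welfare is at most
\[
\Big(\frac{15}{16}+\frac{\varepsilon}{16}+\frac{7\varepsilon}{8}\Big)m<\Big(\frac{15}{16}+\varepsilon\Big)m,
\]
while $\OPT\ge m$ on every profile. So a $(15/16+\varepsilon)$-approximation needs $\Gamma>\varepsilon^3\,2^{\zeta^2m/t}/(2t)=2^{\Omega(m)}$. This proves Theorem~\ref{thm:private}.

\section{Blackboard Hardness with Many Copies}

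In this section we prove Theorem~\ref{thm:copies}. We may round $\gamma$ up to an integer. Set
\[
\Gamma=2^\gamma,\qquad\beta=288\gamma,\qquad\kappa=\lfloor m/\beta\rfloor,\qquad n_0=k\kappa^2,\qquad n=(km+2)(n_0+km+1).
\]
Let $\MECH$ be a deterministic, IR, NNT, DSIC blackboard mechanism for $n$ bidders and $k$ copies, with communication $\Gamma$ and ratio $\alpha$. We will show that $\alpha\ge\kappa/35$. We may therefore assume $\kappa\ge36$ and $\alpha\le m$.

\subsection{The Valuation Class}

Let $Q=2^d$ be the least power of two that is at least $4nm$, and let $U=32Q^2$. For integers $2\le s^-\le s^+$, the \emph{window} $\calV[s^-,s^+]$ consists of the valuations $v=2^au$ such that $a\ge0$ is an integer, $u$ is an integer-valued valuation with $4\le u(M)\le U$, and $2^{s^-}\le v(M)\le2^{s^+}$. Define widths
\[
D_{km+1}=0\qquad\text{and}\qquad D_r=2(\Gamma+2)(D_{r+1}+2d+3)\quad\text{for }0\le r\le km .
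\]
We only use $\MECH$ on $\calV[2,2+D_0]$. Since $\log D_0=O(km\gamma)$, each value has a floating-point representation of $\poly(k,m)$ bits.

Let $g_z$ be the valuation with value $z$ for $M$ and $0$ for every other set. Write $\|v-v'\|=\max_S|v(S)-v'(S)|$. Call $v$ and $v'$ \emph{adjacent} if $\|v-v'\|\le\frac14\min\{v(M),v'(M)\}$.

\begin{lemma}\label{lem:connected}
Every window is connected under adjacency.
\end{lemma}
\begin{proof}
Start from $2^au$. Repeatedly subtract $1$ from all positive values of $u$ on proper subsets of $M$, until none remain. Then lower $u(M)$ in unit steps to a power of two. Finally, $g_{2^p}$ is joined to $g_{2^{p+1}}$ through the valuations $2^{p-2}g_z$ with $z=4,\dots,8$. All these steps stay in the window.
\end{proof}

A valuation of bidder $i$ is \emph{consistent} with a node $\calN$ if its prescribed strategy writes $i$'s messages along the path to $\calN$. A profile is consistent with $\calN$ if all its valuations are. Let $\util_i(v,\vb w)$ be the utility of bidder $i$ under truthful play when she has $v$ and the others have $\vb w$. The next lemma is the contingent strategy argument of~\cite{DRV22,Qiu26}.

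\begin{lemma}\label{lem:contingent}
Let $\calN'$ be a child of $\calN$. Suppose that $v$ is consistent with $\calN'$ for bidder $i$, and that $v'$ is consistent with $\calN$ but not with $\calN'$. Then all profiles $\vb w,\vb w'$ of the others that are consistent with $\calN'$ satisfy
\[
\util_i(v,\vb w)\ge\util_i(v',\vb w')-\|v-v'\| .
\]
\end{lemma}
\begin{proof}
The profiles $\vb w$ and $\vb w'$ write the same messages up to and including $\calN$. Let the others play as $\vb w$ in the subtree of $\calN'$ and as $\vb w'$ elsewhere. Playing as $v$ then yields the outcome of $(v,\vb w)$, and playing as $v'$ yields the outcome of $(v',\vb w')$. Apply dominance for $v$.
\end{proof}

\begin{lemma}\label{lem:dominant}
If each other bidder values $M$ at most $v(M)/Q$ in $\vb w$, then $\util_i(v,\vb w)\ge v(M)/2$.
\end{lemma}
\begin{proof}
Let $H=v(M)/Q$, and let $z$ be the power of two in $(nmH,2nmH]$. If bidder $i$ has $g_z$, the welfare must be at least $z/\alpha>nH$, so she receives $M$. By IR she pays at most $z\le v(M)/2$. A bidder with $v$ can play as $g_z$.
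\end{proof}

Call a valuation $v$ of bidder $i$ \emph{anchored} at a node if it is consistent with the node, and $i$ receives a nonempty bundle on every consistent profile in which she has $v$. It then stays anchored at every descendant with which it is consistent. At most $km$ bidders can have anchored valuations at a node that some profile reaches, because they could all hold these valuations at once.

\begin{lemma}\label{lem:anchor}
In Lemma~\ref{lem:contingent}, suppose that $v$ and $v'$ are adjacent. Suppose also that in some profile of the others consistent with $\calN'$, each of them values $M$ at most $v(M)/(2Q)$. Then $v$ is anchored at $\calN'$.
\end{lemma}
\begin{proof}
Let $\vb w'$ be that profile. Since $v'(M)\ge v(M)/2$, Lemma~\ref{lem:dominant} gives $\util_i(v',\vb w')\ge v'(M)/2$. By Lemma~\ref{lem:contingent}, $\util_i(v,\vb w)\ge v'(M)/4>0$ for every consistent $\vb w$. By NNT, positive utility requires a nonempty bundle.
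\end{proof}

\subsection{Finding an Informative Node}

For an exponent $a$, let $\calB_a$ be the set of valuations $2^au$ with $u$ integer-valued and $u(M)=4$. For $v\in\calB_a$ and $z\in\{4,\dots,U\}$, let $v^{(z)}$ be $v$ with its value for $M$ raised to $2^az$.

\begin{definition}[Responsive Bidder]
A bidder is \emph{responsive} at $(\calN,a)$ if, for every $v\in\calB_a$, all the valuations $v^{(z)}$ are consistent with $\calN$, and $v$ and $v^{(U)}$ write different messages at $\calN$.
\end{definition}

\begin{proposition}\label{prop:node}
For some node $\calN$ and exponent $a$, there are $n_0$ bidders responsive at $(\calN,a)$, and the remaining bidders have valuations consistent with $\calN$ whose values for $M$ sum to at most $2^a$.
\end{proposition}
\begin{proof}
We proceed in stages $r=0,1,\dots$. A state consists of a node $\calN$, a window $\calV[s^-,s^+]$, a set of \emph{live} bidders, and a fixed valuation for each \emph{retired} bidder. Throughout stage $r$ we maintain the following.
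\begin{enumerate}
\item For each live bidder, the whole window is consistent with $\calN$.
\item Each fixed valuation is consistent with $\calN$ and values $M$ at most $2^{s^-}$.
\item At least $r$ fixed valuations are anchored at $\calN$, and at most $r(n_0+km+1)$ bidders are retired.
\end{enumerate}
At the start of stage $r$ the width $s^+-s^-$ is $D_r$. Stage $0$ starts at the root with everyone live. Stage $km+1$ cannot be reached, by the bound on anchored valuations. So it suffices to show that each stage $r\le km$ either finds the desired node or leads to stage $r+1$.

\medskip\noindent\emph{Descending the tree.} Let $E=D_{r+1}+2d+3$. As long as $\calN$ is internal and each live bidder's message at $\calN$ is constant on $\calV[s^-+E,s^+-E]$, we shrink to this window and move to the child given by these messages and the fixed valuations. There are at most $\Gamma$ moves, so the width stays at least $4E$.

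The descent cannot end at a leaf. If one live bidder has $g_{2^{s^+}}$ and the other live bidders have $g_{2^{s^-}}$, she receives $M$ by Lemma~\ref{lem:dominant} and NNT. All these profiles reach $\calN$. A leaf would thus give $M$ to every live bidder, and more than $k$ bidders are live.

By Lemma~\ref{lem:connected}, some live bidder $i^\dagger$ therefore has two adjacent valuations in $\calV[s^-+E,s^+-E]$ that write different messages at $\calN$. Let $v^\dagger$ be one of them, and set
\[
p=\lfloor\log v^\dagger(M)\rfloor,\qquad a=p-d-3,\qquad\bar s=p+d+2 .
\]
Then $2^aU=2^{\bar s}$. The choice of $E$ gives $a\ge s^-+d$ and $\bar s+D_{r+1}\le s^+$. So the current window contains every $v^{(z)}$ with $v\in\calB_a$, and it contains $\calV'=\calV[\bar s,\bar s+D_{r+1}]$.

If $n_0$ live bidders are responsive at $(\calN,a)$, we give the other live bidders $g_{2^{s^-}}$. The proposition follows, since $n2^{s^-}\le2^a$.

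\medskip\noindent\emph{Starting the next stage.} Otherwise, choose $v_i\in\calB_a$ for each live $i\ne i^\dagger$. If $i$ is not responsive, choose it so that $v_i$ and $v_i^{(U)}$ write the same message at $\calN$. Together with $v^\dagger$ and the fixed valuations, this gives a profile $\vb v$. Let $\calN'$ be the child of $\calN$ that $\vb v$ reaches.

In $\vb v$, every bidder other than $i^\dagger$ values $M$ at most $2^{a+2}\le v^\dagger(M)/(2Q)$. By Lemma~\ref{lem:anchor}, $v^\dagger$ is anchored at $\calN'$.

Consider a live, non-responsive $i\ne i^\dagger$. Her valuation $v_i^{(U)}\in\calV'$ is consistent with $\calN'$. Call her \emph{split} if some valuation in $\calV'$ is not. In that case Lemma~\ref{lem:connected} gives adjacent $v,v'\in\calV'$ such that only $v$ is consistent with $\calN'$. All values in $\vb v$ are at most $2^{p+1}=2^{\bar s}/(2Q)$, so $v$ is anchored at $\calN'$ by Lemma~\ref{lem:anchor}. Hence at most $km$ bidders are split.

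Retire $i^\dagger$, the responsive bidders and the split bidders, fixing their valuations as in $\vb v$. This retires at most $n_0+km+1$ bidders and adds the anchored valuation $v^\dagger$. The node $\calN'$ and the window $\calV'$ start stage $r+1$.
\end{proof}

\subsection{Amplification}\label{sec:amplification}

We now run the amplification argument of~\cite{Qiu26} at this node, on an instance suited to $k$ copies.

\begin{proposition}\label{prop:amplify}
If the conclusion of Proposition~\ref{prop:node} holds, then $\alpha\ge\kappa/35$.
\end{proposition}
\begin{proof}
Measure values in units of $2^a$. Call the $n_0$ responsive bidders \emph{participants}, and fix the valuations of the other bidders as in Proposition~\ref{prop:node}.

Let $\lambda=2^{9\gamma}=2^{\beta/32}$. Fix sets $C_1,\dots,C_\lambda\subseteq[\beta]$ of size $\beta/2$ with $|C_\ell\setminus C_{\ell'}|\ge\beta/8$ for all $\ell\ne\ell'$. Random sets have this property with positive probability, because Hoeffding's inequality bounds the failure probability of each pair by $e^{-\beta/16}$. For an injection $\varphi:[\beta]\to M$, a vector $\vb y\in\{0,1,2\}^\lambda$ and $z\in\{4,\dots,U\}$, define
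\[
v_{\varphi,\vb y,z}(M)=z,\qquad v_{\varphi,\vb y,z}(S)=\max\big(\{0\}\cup\{2y_\ell:\varphi(C_\ell)\subseteq S\}\big)\quad\text{for }S\ne M .
\]
These are valuations of the form $v^{(z)}$ with $v\in\calB_a$.

Divide the participants into $\kappa$ groups of size $k\kappa$, and sample an instance as follows.
\begin{enumerate}
\item Draw a uniform $\vartheta\in[\lambda]$, and uniformly random disjoint sets $A_1,\dots,A_\kappa,B\subseteq M$ of size $\beta/2$.
\item For each group $f$, let $\varphi_f$ map $C_\vartheta$ onto $A_f$ and $[\beta]\setminus C_\vartheta$ onto $B$, by uniformly random bijections.
\item Draw independent symbols $x_{i,\ell}$, equal to $1$ with probability $1/\kappa$, to $2$ with probability $1/n_0$, and to $0$ otherwise. A participant $i$ in group $f$ has valuation $v_{\varphi_f,\vb x_i,4}$.
\end{enumerate}
Split each group into $k$ subgroups of size $\kappa$. With probability at least $1/2$, a subgroup contains a bidder with $x_{i,\vartheta}=1$, who values $A_f$ at $2$. So $\E[\OPT]\ge\kappa k$.

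Call a bundle \emph{wide} if it contains at least a quarter of $B$. An allocation has at most $4k$ wide bundles. The set $M$ and every $\varphi_f(C_\ell)$ with $\ell\ne\vartheta$ are wide. So if $S$ is not wide, then $v_{\varphi_f,\vb y,z}(S)$ equals $2y_\vartheta$ when $A_f\subseteq S$, and $0$ otherwise.

Let $\calN'$ be the child of $\calN$ that the instance reaches, and let $\mu_i$ be the message of bidder $i$ at $\calN$. Let $\calG$ be the set of participants $i$ for whom some $v_{\varphi_f,\vb y,z}$, where $f$ is $i$'s group, is consistent with $\calN'$ and has positive utility against every profile consistent with $\calN'$. The set $\calG$ is determined by the messages and the maps. Call a participant \emph{obscured} if $v_{\varphi_f,\vb y,4}$ writes $\mu_i$ for some $\vb y$ with $y_\vartheta=2$.

\begin{lemma}\label{lem:guarantee}
We have $|\calG|\le\kappa k+4k$. Moreover, $\calG$ contains every obscured participant with $x_{i,\vartheta}=1$ who receives a non-wide bundle of positive value.
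\end{lemma}
\begin{proof}
Give all members of $\calG$ their witnessing valuations at once. By NNT each receives a bundle of positive value, which is wide or contains her group's set $A_f$. This proves the bound.

Now let $i$ be as in the second claim. Her bundle $S$ contains $A_f$ and has value $2$, so she pays at most $2$ by IR. Take $\vb y$ with $y_\vartheta=2$ such that $v_{\varphi_f,\vb y,4}$ writes $\mu_i$. Since $i$ is responsive, there is a $z$ such that $v_{\varphi_f,\vb y,z}$ writes $\mu_i$ and $v_{\varphi_f,\vb y,z+1}$ does not. Against the actual profile of the others, the latter type can imitate $\vb x_i$ and obtain $S$, so its utility is at least $4-2=2$. By Lemma~\ref{lem:contingent}, $v_{\varphi_f,\vb y,z}$ has utility at least $1$ against every profile consistent with $\calN'$.
\end{proof}

Let $\Delta_i$ be the total variation distance between the prior law of $x_{i,\vartheta}$ and its law given $\vartheta$, all the maps, and all the messages at $\calN$.

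\begin{lemma}\label{lem:hidden}
$\E[\Delta_i]\le n_0^{-2}$ for every participant $i$.
\end{lemma}
\begin{proof}
The vectors $\vb x_i$ are independent of each other, of $\vartheta$ and of the maps. The message $\mu_i$ depends only on $\varphi_f$ and $\vb x_i$. So the posterior of $x_{i,\vartheta}$ depends only on $(\vartheta,\varphi_f,\mu_i)$. For each value of $\vartheta$, the map $\varphi_f$ is a uniform injection, so $\vartheta$ is independent of $(\varphi_f,\vb x_i)$. By Facts~\ref{fact:pinsker} and~\ref{fact:super},
\[
\E[\Delta_i]^2\le\frac1\lambda\sum_\ell\I(x_{i,\ell};\mu_i\mid\varphi_f)\le\frac\Gamma\lambda=2^{-8\gamma}.
\]
Finally, $n_0\le(km)^2\le2^{2\gamma}$.
\end{proof}

A participant who is not obscured has $\Delta_i\ge1/n_0$. By Lemma~\ref{lem:hidden} and Markov's inequality, the expected number of such participants is at most $1$. Since $\calG$ is determined by the variables on which we conditioned,
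\[
\E\,|\{i\in\calG:x_{i,\vartheta}=1\}|\le\frac{\kappa k+4k}{\kappa}+\sum_i\E[\Delta_i]\le5k+1 .
\]

We can now bound the expected welfare. Non-participants contribute at most $1$, and participants with wide bundles at most $16k$. Participants with $x_{i,\vartheta}=2$ contribute at most $4$ in expectation. Every remaining winner has value $2$, and by Lemma~\ref{lem:guarantee} she is either not obscured or a member of $\calG$ with $x_{i,\vartheta}=1$. These winners contribute at most $2(5k+2)$. The total is at most $26k+9\le35k$, so $\alpha\ge\kappa k/(35k)$.
\end{proof}

\subsection{Wrapping Up}

Propositions~\ref{prop:node} and~\ref{prop:amplify} give $\alpha\ge\lfloor m/(288\gamma)\rfloor/35$. As also $\alpha\ge1$, we get $\alpha=\Omega(m/\gamma)$. This proves Theorem~\ref{thm:copies}.

\section{Conclusion}

Private channels improve the best deterministic DSIC ratio from nearly linear to logarithmic when items have logarithmically many copies. They do not make VCG implementable in dominant strategies, even approximately and in expectation. Some quantitative questions remain.

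\paragraph{Larger Gaps with Private Channels.}
Theorem~\ref{thm:private} gives only a constant gap. For two submodular bidders, a universally DSIC mechanism attains $0.618$~\cite{Qiu26}, so the best constant for two GS bidders lies between $0.618$ and $15/16$. We do not know whether the gap grows with the number of bidders.

\paragraph{The Range of Values.}
Like the lower bounds of~\cite{Qiu26}, Theorem~\ref{thm:copies} uses values on a doubly exponential scale. Some dependence on the range is necessary, because the online mechanism of~\cite{BGN03} posts prices sequentially once bounds on the values are known. What is the exact tradeoff between the range and the number of copies?

\paragraph{Computationally Bounded Rivals.}
The strategy $\psi$ of Section~\ref{sec:private} computes exact posteriors. Our proof says nothing about dominance against efficient strategies only, where cryptography might hide the queries from Alice.

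\appendix

\section{A Private-Channel Mechanism for Many Copies}\label{app:upper}

We prove Proposition~\ref{prop:upper}. The price updates and the spare copy for the top bidder come from~\cite{BGN03}. We arrange the queries so that information flows only from earlier bidders to later ones.

\subsection{Mechanism}

Values are nonnegative integers, written in floating point. The \emph{class} of a valuation $v$ is the least power of two that is at least $v(M)$, or $0$ if $v(M)=0$. Let $r=(16km)^{1/(k-1)}$. For each power of two $\sigma$ there is a \emph{market} $\sigma$. An item that has been named $\ell$ times in market $\sigma$ has price $\sigma r^\ell/(16km)$ there. It is unavailable once $\ell=k-1$, at which point its price is $\sigma$.
\begin{enumerate}
\item Each bidder $i$ privately reports a class $\sigma_i$.
\item For $i=1,\dots,n$ in turn, bidder $i$ is invited to each market $\sigma$ with $\sigma_i\le\sigma\le16km\,\sigma_i$, except that the first bidder of class $\sigma$ is not invited to market $\sigma$. In each of her markets, she sees the prices and names a set of available items.
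\item Let $\sigma^*$ be the highest class and $i^*$ its first bidder. Each $i\ne i^*$ buys the set she named in market $\sigma^*$, at the prices she saw. If she was not invited there, she gets nothing.
\item Let $\sigma'=\max_{i\ne i^*}\sigma_i$. Bidder $i^*$ buys either $M$ at price $\sigma'$, or a set of items that were available in market $\sigma'$ at her turn, at the prices of that time. If $\sigma'=0$, she gets $M$ for free.
\end{enumerate}
The prescribed strategy reports the true class and always chooses a utility-maximizing option. Step 3 uses at most $k-1$ copies of each item, and Step 4 uses one. Each bidder visits $O(\log(km))$ markets, so the queries and answers have polynomial length. The mechanism is IR and NNT.

\subsection{Analysis}

\begin{lemma}
The mechanism is DSIC.
\end{lemma}
\begin{proof}
Fix a bidder $i$ and any strategies of the others. Their reports precede all other communication, so $\bar\sigma=\max_{j\ne i}\sigma_j$ does not depend on $i$'s strategy. In Step 2, the views of bidders $1,\dots,i-1$ depend only on their own messages. So the prices in market $\bar\sigma$ at $i$'s turn do not depend on her strategy either. Whatever she does, she ends with a set of available items at these prices, or with $M$ at price $\bar\sigma$.

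Truthful play obtains the best of these options. This is immediate if $i=i^*$. Otherwise $v_i(M)\le\bar\sigma=\sigma^*$, so buying $M$ at price $\bar\sigma$ gains nothing. If she is invited to market $\bar\sigma$, she names her best set. If not, then either $v_i=0$ or every item there costs more than $\sigma_i\ge v_i(M)$.
\end{proof}

\begin{lemma}
The approximation ratio is at most $18(1+k(r-1))=O(k\,m^{1/(k-1)})$.
\end{lemma}
\begin{proof}
Assume $\sigma^*>0$. Let $W$ and $P\le W$ be the welfare and the revenue from the bidders other than $i^*$. Let $(O_i)$ be an optimal allocation among them, with welfare $\OPT'$. Then $\OPT\le\OPT'+\sigma^*$.

Let $\vb p$ be the final prices in market $\sigma^*$. A sale at price $p$ raises the price by $(r-1)p$, so $\vb p(M)=\sigma^*/(16k)+(r-1)P$. Each $i\ne i^*$ has utility at least $v_i(O_i)-\vb p(O_i)$. This holds because prices only rise, and the bound is nonpositive if she was not invited or if an item of $O_i$ was unavailable. Summing gives $W\ge\OPT'-k\,\vb p(M)$, and hence
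\[
(1+k(r-1))\,W\ge\OPT'-\sigma^*/16 .
\]

If $\OPT'\ge\sigma^*/8$, the right side is at least $\OPT'/2\ge\OPT/18$. Otherwise $\sigma'\le\sigma^*/8$. Bidder $i^*$ values $M$ above $\sigma^*/2$, so her utility is at least $3\sigma^*/8$, while $\OPT\le9\sigma^*/8$. The ratio in this case is at most $3$.
\end{proof}

\end{document}
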